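\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{Proof}{\par\medskip\noindent{\em Proof.} \rm}{\hfill$\square$\par\medbreak}

\def\R{{\mathbb R}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\om{\omega}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\one{{\bf 1}}

\title{\bf Reachability problems for systems\\ with singular memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study wave and Petrovsky equations whose memory kernel is an arbitrary locally integrable completely monotone function, bounded or not. Let $a(\xi)$ be the attenuation rate at frequency $\xi$. We prove that displacement and velocity can be steered exactly to every target whose Fourier coefficients are square summable after multiplication by $e^{\tau a}$, as soon as $\tau$ and the control time both exceed the elastic control time. The reachable space is then independent of time. A converse theorem shows that neither threshold can be lowered in general.
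\end{abstract}

\bigskip
\noindent
{\bf Keywords:} completely monotone kernels; singular memory; Ingham estimates; transmutation; reachability.

\section{Introduction}

We study the states to which a viscoelastic body can be driven by a boundary control, when the memory kernel may blow up at the origin. Let $\Omega\subset\R^d$ be a smooth bounded domain and $\Gamma$ an open part of its boundary. The model equation is
\begin{equation}\label{eq:wave}
u_{tt}(t,x)-\Delta u(t,x)+\int_0^t k(t-s)\Delta u(s,x)\,ds=0\,,\qquad t\in(0,T)\,,\ x\in\Omega\,,
\end{equation}
with the conditions
\begin{equation}\label{eq:data}
u(0,\cdot)=u_t(0,\cdot)=0\,,\qquad u=\one_\Gamma\, g\quad\mbox{on }(0,T)\times\partial\Omega\,.
\end{equation}
A target $(u^0,u^1)$ is {\it reachable} in time $T$ if some $g\in L^2((0,T)\times\Gamma)$ gives $u(T,\cdot)=u^0$ and $u_t(T,\cdot)=u^1$. The question of reachability for kernels that are not small goes back to J.-L.~Lions \cite{Lio}.

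Loreti and Sforza treated the string $\Omega=(0,\pi)$ with an exponential kernel in \cite{LS1}, and coupled it with a Petrovsky equation in \cite{LS2}, which is our starting point. Through Ingham type estimates they obtained reachability for $T>2\pi$, the elastic time. They also recall in \cite{LS2} that the physically natural class consists of all completely monotone kernels. We will work in this whole class, assuming only local integrability:
\begin{equation}\label{eq:k}
k(t)=\int_{[0,\infty)}e^{-rt}\,d\beta(r)\,,\qquad \beta\ge0\,,\qquad \int\frac{d\beta(r)}{1+r}<\infty\,.
\end{equation}

For kernels that are regular up to $t=0$ the problem is well understood. See Leugering \cite{Leu} for the string, Kim \cite{Kim} for controls on the whole boundary, and Pandolfi \cite{Pa1} for the sharp time in several dimensions. However, the fractional models used for power-law attenuation have $k(t)\asymp t^{-\alpha}$ near $t=0$, with $0<\alpha<1$. A wave of high frequency $\xi$ is damped, to leading order, at the rate
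\begin{equation}\label{eq:a}
a(\xi):=\frac12\int\frac{\xi^2}{r^2+\xi^2}\,d\beta(r)\,,
\end{equation}
which tends to $k(0^+)/2$. For unbounded kernels this limit is infinite and wave fronts are smoothed, although they travel at finite speed; see \cite{HR,SH} and the recent paper \cite{GS}. Arbitrary targets are then out of reach. The survey \cite{Pa2} leaves singular kernels aside, and \cite{Pa3} deals with approximate and null controllability for diffusion equations. We know of no earlier theorem giving exact reachability for \eqref{eq:wave} with a power-law kernel, even for one eigenmode of a string.

Let $\mu_n^2$ be the Dirichlet eigenvalues of $-\Delta$, and let $u^0_n$, $u^1_n$ be the coefficients of the target along orthonormal eigenfunctions. Suppose that the elastic equation ($k=0$) is exactly controllable in every time larger than $T_0$. For every kernel \eqref{eq:k} we will prove the following facts.
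\begin{itemize}
\item[$a)$] If $T>T_0$ and $\tau>T_0$, every target with
\begin{equation}\label{eq:target}
\sum_{n=1}^\infty e^{2\tau a(\mu_n)}\big(|u^0_n|^2+\mu_n^{-2}|u^1_n|^2\big)<\infty
\end{equation}
is reachable in time $T$. For bounded kernels this is all of $L^2(\Omega)\times H^{-1}(\Omega)$. For $k(t)\asymp t^{-\alpha}$ it is a Gevrey class of order $1/\alpha$.
\item[$b)$] The reachable space is the same for all $T>T_0$. It consists exactly of the superpositions of solutions $e^{\la t}w(x)$ with square integrable boundary data, where $\la$ runs over a vertical line.
\item[$c)$] Conversely, let $k$ be unbounded and let the class \eqref{eq:target} be reachable in time $T$. Then the elastic equation reaches it in every time larger than $\min(T,\tau)$. In particular, both thresholds in $a)$ are sharp for a string and for a ball.
\end{itemize}
These statements are collected in Theorem \ref{th:reach}. They come from two abstract results, Theorems \ref{th:main} and \ref{th:converse}, which allow the elastic system itself to be controllable with a loss of regularity. So they also apply to plates, and to a wave-Petrovsky system with a single control.

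The proof has to overcome three obstacles.
\begin{enumerate}
\item The memory term is not a compact perturbation, and the complex frequencies do not lie in a strip. We do not compute them. Instead we take the complex wave number $\kappa(\la)$ as a new Laplace variable, which turns elastic controls into viscoelastic ones. This step is dual to the subordination principle of Pr\"uss \cite[Chapter 4]{Pr}, and is in the spirit of the control transmutation of Russell \cite{Ru} and Miller \cite{Mi}.
\item This transformation preserves the final displacement but not the final velocity. The error in the velocity is in general too rough to be removed by iteration. Our main device is a class of {\it balanced} elastic controls, defined by two parity conditions near the final time. For such controls, smoothing the control and smoothing the target are the same operation. So we can solve the problem in $L^2$ and smooth afterwards.
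\item Finitely many linear conditions on the target are left over. We remove them by averaging operators with small support, adapting ideas of Haraux \cite{Ha} and of Bardos, Lebeau and Rauch \cite{BLR}.
\end{enumerate}

Section 2 fixes the notation, and Section 3 sets up the abstract problem and its dual. In Section 4 we study the wave number and the transmutation. Section 5 contains the abstract theorems, and Section 6 their applications.

\section{Preliminaries}

The kernel $k$ always satisfies \eqref{eq:k}. The letter $C$ denotes positive constants that do not depend on controls or targets.

A {\it weight} is an even continuous function $\om:\R\to[0,\infty)$, nondecreasing on $[0,\infty)$, such that
\begin{equation}\label{eq:weight}
\om(t\xi)\ge t^2\om(\xi)\quad(0\le t\le1)\,,\qquad\int_1^\infty\frac{\om(\xi)}{\xi^2}\,d\xi<\infty\,.
\end{equation}
Examples are $0$, $\log(1+\xi^2)$ and $|\xi|^\alpha$ with $0<\alpha<1$. Sums and positive multiples of weights are weights. Since $\om(\xi)/\xi\le\int_\xi^\infty\om(\eta)\eta^{-2}d\eta$, every weight is $o(|\xi|)$ at infinity.

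\begin{lemma}\label{le:a}
The function $a$, extended by continuity to $\xi=0$, is a weight. Moreover,
\[
\lim_{\xi\to\infty}a(\xi)=\frac{k(0^+)}2\,,\qquad a(\xi)\asymp\xi^2\int_0^{1/\xi}t\,k(t)\,dt\quad(\xi>0)\,.
\]
\end{lemma}
\begin{Proof}
The integrand in \eqref{eq:a} has the required monotonicity and scaling properties, and $\int_1^\infty(r^2+\xi^2)^{-1}d\xi\le2/(1+r)$. The limit follows by monotone convergence. Finally, both $\xi^2/(r^2+\xi^2)$ and $\xi^2\int_0^{1/\xi}te^{-rt}dt$ are comparable to $\min(1,\xi^2/r^2)$.
\end{Proof}

Let $U$ be a separable complex Hilbert space, with scalar product linear in the first variable. We write $L^2(I)$ for $L^2(I;U)$, and extend its elements by zero outside $I$. For $c\in\R$ we set
\[
X_c:=\{f:\ e^{-cs}f(s)\in L^2(\R)\}\,,\qquad\hat f(\zeta):=\int_\R e^{-\zeta s}f(s)\,ds\quad(\Re\zeta=c)\,.
\]
By the Paley--Wiener theorem, $f\in X_c$ vanishes for $s<-S$ if and only if $e^{-S\zeta}\hat f$ is in the Hardy space $H^2(\Re\zeta>c)$. It vanishes for $s>-S$ if and only if $e^{-S\zeta}\hat f\in H^2(\Re\zeta<c)$. For $F$ in either Hardy space, the Hardy--Littlewood theorem gives
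\begin{equation}\label{eq:max}
\int_\R\sup_\sigma\|F(\sigma+i\eta)\|^2\,d\eta\le C\|F\|_{H^2}^2\,,
\end{equation}
where the supremum is taken inside the half-plane.

A bounded scalar function $\Psi$ on the line $\Re\zeta=c$ defines a bounded operator $\Psi(\partial)$ on $X_c$, which multiplies $\hat f$ by $\Psi$. These operators commute. We denote by $\cB_\ep$ the class of entire functions with
\[
|\Psi(\zeta)|\le Ce^{\ep|\Re\zeta|}\,.
\]
For $\Psi\in\cB_\ep$, the operator $\Psi(\partial)$ is bounded on every $X_c$ and is the convolution with a distribution supported in $[-\ep,\ep]$. If $\Psi$ is even, so is this distribution.

\section{The Hilbert Uniqueness Method}

We are given numbers $0<\mu_1\le\mu_2\le\cdots\to\infty$ and vectors $b_n\in U$. Our standing assumption is the elastic direct inequality
\begin{equation}\label{eq:adm}
\int_0^1\Big\|\sum_n\alpha_ne^{i\mu_nt}b_n\Big\|^2dt\le C\sum_n|\alpha_n|^2
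\end{equation}
for finite sums. By translation and reflection, it also holds on every unit interval and with $-\mu_n$ in place of $\mu_n$.

It is convenient to let the final time be $0$. For $g\in L^2(-T,0)$ we solve
\begin{equation}\label{eq:modes}
u_n''+\mu_n^2(u_n-k*u_n)=\mu_n\langle g-k*g,b_n\rangle\,,\qquad u_n=0\quad\mbox{for }t\le-T\,,
\end{equation}
where $k=0$ for negative times. We define the final state and the reachable space by
\[
\Pi g:=\big(u_n(0),\,u_n'(0)/\mu_n\big)_{n\ge1}\,,\qquad\cR_T:=\Pi L^2(-T,0)\,.
\]
When $k=0$ we write $\cR_T^0$. We will see in Proposition \ref{pr:trans} that $\Pi$ is bounded with values in $\cH:=\ell^2\times\ell^2$. For a weight $\om$, let $\cH^\om$ be the Hilbert space of the pairs $(u,v)$ with
\[
\sum_ne^{2\om(\mu_n)}\big(|u_n|^2+|v_n|^2\big)<\infty\,.
\]
The symbol $\Psi(i\mu)$ denotes multiplication of the $n$-th coordinates by $\Psi(i\mu_n)$.

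For a finitely supported $z=(p,q)\in\cH$, the adjoint problem and its observation are
\[
\varphi_n''+\mu_n^2(\varphi_n-k*\varphi_n)=0\quad(t>0)\,,\qquad\varphi_n(0)=q_n\,,\quad\varphi_n'(0)=\mu_np_n\,,
\]
\[
y_z:=\sum_n(\varphi_n-k*\varphi_n)\,b_n\,,
\]
with convolutions on $(0,t)$. Let $e_n$ be the real solution corresponding to $(p_n,q_n)=(1,0)$. Then $\varphi_n=p_ne_n+q_ne_n'/\mu_n$ and $u_n=(e_n-k*e_n)*\langle g,b_n\rangle$. Hence
\begin{equation}\label{eq:dual}
\langle\Pi g,z\rangle=\int_0^\infty\langle g(-t),y_z(t)\rangle\,dt\,.
\end{equation}
We use the Hilbert Uniqueness Method in the form of Douglas' lemma \cite{Do}.

\begin{lemma}\label{le:douglas}
Let $B_j:Y_j\to\cH$, $j=1,2$, be bounded operators between Hilbert spaces. The following are equivalent: $B_1Y_1\subset B_2Y_2$; $B_1=B_2J$ for a bounded linear $J$; $\|B_1^*z\|\le C\|B_2^*z\|$ for all $z$.
\end{lemma}

Thus $\cH^\om\subset\cR_T$ is equivalent to the inverse inequality
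\begin{equation}\label{eq:inverse}
\sum_ne^{-2\om(\mu_n)}\big(|p_n|^2+|q_n|^2\big)\le C\int_0^T\|y_z(t)\|^2\,dt\,.
\end{equation}
In that case the control can be chosen to depend linearly and continuously on the target.

We call $z=(p,q)$ {\it monochromatic} if it is supported on the indices where $\mu_n$ has one fixed value $\mu_*$. We then put $P=\sum p_nb_n$ and $Q=\sum q_nb_n$. If $P=Q=0$, then $y_z=0$ for every kernel, and $z$ is orthogonal to all reachable states. So, whenever some $\cH^\om$ is reachable, with or without memory,
\begin{equation}\label{eq:indep}
z\mbox{ monochromatic and }P=Q=0\quad\Longrightarrow\quad z=0\,.
\end{equation}

We now turn to the elastic system. Let $c>0$. For $f\in X_c$ we set
\[
(\cS f)_n:=-\int_{-\infty}^0\sin(\mu_ns)\langle f(s),b_n\rangle\,ds\,,\qquad
(\cC f)_n:=\int_{-\infty}^0\cos(\mu_ns)\langle f(s),b_n\rangle\,ds\,.
\]
Summing the dual form of \eqref{eq:adm} over unit intervals shows that $\cS,\cC:X_c\to\ell^2$ are bounded. For $f\in X_c\cap X_{-c}$, let $\cF f=(u,v)\in\cH$ be given by the same two integrals taken over $\R$. Equivalently,
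\begin{equation}\label{eq:F}
v_n\pm iu_n=\langle\hat f(\pm i\mu_n),b_n\rangle\,.
\end{equation}
We have $\cR^0_T=\cF L^2(-T,0)$. A translation of $f$ multiplies the numbers \eqref{eq:F} by unimodular factors. Therefore, for any interval $I$ of length $T$,
\begin{equation}\label{eq:shift}
\cH^\om\subset\cR^0_T\quad\Longleftrightarrow\quad\cH^\om\subset\cF L^2(I)\,.
\end{equation}
For $\Psi\in\cB_\ep$ put $\Psi^\pm(\zeta)=(\Psi(\zeta)\pm\Psi(-\zeta))/2$. From \eqref{eq:F} we also get
\begin{equation}\label{eq:Fmult}
\cF\Psi(\partial)f=\big(\Psi^+(i\mu)u-i\Psi^-(i\mu)v\,,\ \Psi^+(i\mu)v+i\Psi^-(i\mu)u\big)\,.
\end{equation}

\begin{lemma}\label{le:comm}
Let $\Psi\in\cB_\ep$ be even and $f\in X_c$. There exist $r_1,r_2\in L^2(-\ep,0)$, depending linearly and continuously on $f$, such that
\[
\cS\Psi(\partial)f=\Psi(i\mu)\cS f+\cS r_1\,,\qquad\cC\Psi(\partial)f=\Psi(i\mu)\cC f+\cC r_2\,.
\]
If $f$ is odd on $(-\delta,\delta)$ with $\delta>\ep$, then $r_1=0$ and $\Psi(\partial)f$ is odd on $(-\delta+\ep,\delta-\ep)$. The same holds for even functions, with $r_2$ in place of $r_1$.
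\end{lemma}
\begin{Proof}
Let $f^o\in X_c\cap X_{-c}$ be the odd function equal to $f$ for $s<0$. Then $\cF f^o=(2\cS f,0)$. Since $\Psi(\partial)f^o$ is odd, \eqref{eq:Fmult} gives $\cS\Psi(\partial)f^o=\Psi(i\mu)\cS f$. We take $r_1=\one_{s<0}\Psi(\partial)(f-f^o)$. The function $f-f^o$ vanishes for $s<0$, and for $s<\delta$ if $f$ is odd on $(-\delta,\delta)$. This proves the claims about $\cS$. For $\cC$ we use the even extension.
\end{Proof}

\section{Spectral analysis}

The Laplace transform $\hat k(\la)=\int(\la+r)^{-1}d\beta(r)$ is holomorphic outside $(-\infty,0]$. In the sector $|\arg\la|\le11\pi/12$ we have $|\la+r|\asymp|\la|+r$. By dominated convergence, $\hat k(\la)$ and $|\la|\int|\la+r|^{-2}d\beta$ tend to $0$ as $|\la|\to\infty$ in this sector. So for large $|\la|$ we can define there the wave number
\[
\kappa(\la):=\la\big(1-\hat k(\la)\big)^{-1/2}\,,\qquad\mbox{with}\quad\kappa(\la)/\la\to1\,,\quad\kappa'(\la)\to1\,.
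\]

Let $|\arg\zeta|\le3\pi/4$ and let $|\zeta|$ be large. By Rouch\'e's theorem, the equation $\kappa(\la)=\zeta$ has exactly one solution $\La(\zeta)$ in the disc $|\la-\zeta|<|\zeta|/2$. The function $\La$ is holomorphic, and
\[
m(\zeta):=\La(\zeta)/\zeta\to1\,,\qquad\La'(\zeta)\to1\qquad(|\zeta|\to\infty)\,.
\]
By uniqueness, $\La(\kappa(\la))=\la$ when $\Re\la\ge0$ and $|\la|$ is large. We fix $c>1$ so large that $\La$ is defined, with $|\La'-1|\le1/2$, on a neighbourhood of the closed sector
\[
D:=\{c-1+w:\ |\arg w|\le3\pi/4\}\,.
\]

\begin{lemma}\label{le:kappa}
Let $c'$ be sufficiently large. For $\Re\la\ge c'$ we have $|\kappa'(\la)-1|\le1/2$, $\Re\kappa(\la)\ge c+1$ and $\La(\kappa(\la))=\la$. Moreover, for every $\ep\in(0,1)$ there is $C$ such that
\begin{equation}\label{eq:rekappa}
(1-\ep)\Re\la-C\le\Re\kappa(\la)\le(1+\ep)\big(\Re\la+a(\Im\kappa(\la))\big)+C\qquad(\Re\la\ge c')\,,
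\end{equation}
\begin{equation}\label{eq:reLambda}
\Re\La(c+i\eta)\le C-(1-\ep)\,a(\eta)\qquad(\eta\in\R)\,.
\end{equation}
\end{lemma}
\begin{Proof}
Write $\la=\sigma+i\xi$ and $\chi=(1-\hat k(\la))^{-1/2}$. The function $(1-h)^{-1/2}$ is real for small real $h$ and has derivative $1/2$ at $0$. Hence, as $|\la|\to\infty$,
\[
\Re\chi=1+o(1)\,,\qquad\Im\chi=\Big(\frac12+o(1)\Big)\Im\hat k(\la)=-\Big(\frac12+o(1)\Big)\,\xi\int\frac{d\beta(r)}{|\la+r|^2}\,.
\]
Since $\kappa=\la\chi$, we obtain
\begin{equation}\label{eq:asym}
\Re\kappa=(1+o(1))\,\sigma+\frac{1+o(1)}2\int\frac{\xi^2\,d\beta(r)}{(r+\sigma)^2+\xi^2}\,,\qquad\Im\kappa=(1+o(1))\,\xi\,.
\end{equation}
For $\sigma\ge0$ the last integral lies between $0$ and $2a(\xi)$. Also $a(\xi)=(1+o(1))a(\Im\kappa)$ by \eqref{eq:weight}. This gives the first assertions and \eqref{eq:rekappa}, the constant $C$ taking care of bounded $\la$.

If $\la=\La(c+i\eta)$, then $\sigma=o(|\eta|)$ and $\xi\sim\eta$. So $(r+\sigma)^2+\xi^2\sim r^2+\eta^2$ uniformly in $r\ge0$. Now \eqref{eq:asym} reads $c=(1+o(1))\sigma+(1+o(1))a(\eta)$, and \eqref{eq:reLambda} follows.
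\end{Proof}

We fix such a $c'$. The Laplace transform of the observation is
\begin{equation}\label{eq:yhat}
\hat y_z(\la)=\sum_n\frac{\mu_np_n+\la q_n}{\kappa(\la)^2+\mu_n^2}\,b_n\ \in H^2(\Re\la>c')\,.
\end{equation}
Therefore \eqref{eq:dual} defines the coordinates of $\Pi g$ for every $g\in X_{c'}$, and they depend only on the values of $g$ for $t<0$. By Plancherel's theorem,
\begin{equation}\label{eq:Pi}
(\Pi g)_n=\frac1{2\pi i}\int_{\Re\la=c'}\frac{(\mu_n,\la)}{\kappa(\la)^2+\mu_n^2}\,\langle\hat g(\la),b_n\rangle\,d\la\,.
\end{equation}
We put $\cR_\infty:=\Pi X_{c'}$. This space contains every $\cR_T$. The implication \eqref{eq:indep} also holds, for the same reason as before, if $\cH^\om\subset\cR_\infty$.

On the elastic side we work in $X:=X_c$, and define
\[
M:=m(\partial)\,,\qquad\Phi f:=(\cS f,\,\cC Mf)\,.
\]
Since $m$ is bounded and holomorphic for $\Re\zeta>c$, the operator $M$ is causal: if $f=0$ for $s<s_0$, then so is $Mf$. The analogues of \eqref{eq:Pi} and \eqref{eq:dual} are
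\begin{equation}\label{eq:Phi}
(\Phi f)_n=\frac1{2\pi i}\int_{\Re\zeta=c}\frac{(\mu_n,\La(\zeta))}{\zeta^2+\mu_n^2}\,\langle\hat f(\zeta),b_n\rangle\,d\zeta\,,
\end{equation}
\begin{equation}\label{eq:Z}
\langle\Phi f,z\rangle=\int_0^\infty\langle f(-s),Z_z(s)\rangle\,ds\,,\qquad
\hat Z_z(\zeta)=\sum_n\frac{\mu_np_n+\La(\zeta)q_n}{\zeta^2+\mu_n^2}\,b_n\,.
\end{equation}
The next result passes from $\Pi$ to $\Phi$ and back.

\begin{proposition}\label{pr:trans}
The following statements hold.
\begin{itemize}
\item[(i)] There is a bounded linear map $g\mapsto f$ from $X_{c'}$ to $X$, sending each $L^2(-T,0)$ into itself, such that $\Pi g=\Phi f$. In particular, $\Pi:X_{c'}\to\cH$ is bounded.
\item[(ii)] Let $S,\ep>0$ and $S+\ep<\rho\le T$. Let $\Psi$ be entire, with $|\Psi(\zeta)|\le Ce^{\ep|\Re\zeta|-\rho a(\Im\zeta)}$. If $f\in X$ vanishes for $s<-S$, then $\Phi\Psi(\partial)f\in\cR_T$.
\item[(iii)] Let $0<\tau<T$ and $\Psi\in\cB_\ep$, with $|\Psi(c+i\eta)|\ge C^{-1}e^{-\tau a(\eta)}$. If $g\in X_{c'}$ vanishes for $t>-T$, then $\Pi g=\Phi\Psi(\partial)f$ for some $f\in X$ depending linearly and continuously on $g$.
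\end{itemize}
\end{proposition}
\begin{Proof}
(i) For $\sigma\ge c'$ the function $\xi\mapsto\Im\kappa(\sigma+i\xi)$ has derivative $\Re\kappa'\ge1/2$. So, by \eqref{eq:max},
\begin{equation}\label{eq:compos}
\|F\circ\kappa\|_{H^2(\Re\la>c')}\le C\|F\|_{H^2(\Re\zeta>c)}\,.
\end{equation}
For $Z\in X$ supported in $[0,\infty)$, let $\Sigma Z\in X_{c'}$ be the function with transform $\hat Z\circ\kappa$. By \eqref{eq:compos} and the Riesz theorem, there is a unique $f\in X$ supported in $(-\infty,0]$ such that
\[
\int_0^\infty\langle g(-t),\Sigma Z(t)\rangle\,dt=\int_0^\infty\langle f(-s),Z(s)\rangle\,ds\qquad\mbox{for all such }Z\,.
\]
The map $g\mapsto f$ is linear and bounded. Since $y_z=\Sigma Z_z$, we have $\Pi g=\Phi f$.

If $Z=0$ on $(0,T)$, the lower bound in \eqref{eq:rekappa} and \eqref{eq:compos} show that $e^{(1-\ep)T\la}\hat Z\circ\kappa\in H^2$ for every $\ep\in(0,1)$. So $\Sigma Z=0$ on $(0,T)$. Hence $g\in L^2(-T,0)$ implies $f\in L^2(-T,0)$.

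\smallskip
For (ii) and (iii) we need a change of contour. The curve $\gamma=\kappa(c'+i\R)$ is a graph over the imaginary axis, lying to the right of the line $\Re\zeta=c$. Let $W$ be the closed region between them. By \eqref{eq:rekappa}, its width at height $\eta$ is $O(1+a(\eta))=o(|\eta|)$, while the fraction in \eqref{eq:Phi} is $O(1/|\eta|)$ there. Suppose that $F$ is holomorphic near $W$ and bounded on $W$, and that $g\in X_{c'}$, $h\in X$ satisfy
\begin{equation}\label{eq:change}
\hat g=(F\circ\kappa)\,\kappa'\quad\mbox{on }\Re\la=c'\,,\qquad\hat h=F\quad\mbox{on }\Re\zeta=c\,.
\end{equation}
Substituting $\zeta=\kappa(\la)$ in \eqref{eq:Pi} and applying Cauchy's theorem in $W$, we get $\Pi g=\Phi h$.

\smallskip
(ii) We have $F_0:=e^{-S\zeta}\hat f\in H^2(\Re\zeta>c)$. Define the control by
\[
\hat g(\la):=\Psi(\kappa(\la))\,\hat f(\kappa(\la))\,\kappa'(\la)\,.
\]
Since $S+\ep<\rho$, \eqref{eq:rekappa} gives
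\begin{equation}\label{eq:expo}
(S+\ep)\Re\kappa(\la)-\rho\,a(\Im\kappa(\la))\le T\,\Re\la+C\qquad(\Re\la\ge c')\,.
\end{equation}
Hence $\|e^{-T\la}\hat g(\la)\|\le C\|F_0(\kappa(\la))\|$. By \eqref{eq:compos}, $g$ belongs to $X_{c'}$, vanishes for $t<-T$, and depends continuously on $f$. Thus $\Pi g\in\cR_T$.

It remains to see that $\Pi g=\Phi\Psi(\partial)f$. By continuity we may assume that $f$ has compact support. Then $F=\Psi\hat f$ is entire and $\|F(\zeta)\|\le Ce^{(S+\ep)\Re\zeta-\rho a(\Im\zeta)}$ on $W$. This majorant increases with $\Re\zeta$ and is bounded on $\gamma$ by \eqref{eq:expo}. So \eqref{eq:change} applies.

\smallskip
(iii) We have $G:=e^{-T\la}\hat g\in H^2(\Re\la<c')$. The function $\Re\La$ increases strictly along horizontal lines and equals $c'$ on $\gamma$. So $\Re\La<c'$ on $W\setminus\gamma$. Put $F=(\hat g\circ\La)\La'$. By \eqref{eq:reLambda},
\[
\|F(c+i\eta)\|\le Ce^{-\tau a(\eta)}\|G(\La(c+i\eta))\|\,.
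\]
The last factor is square integrable by \eqref{eq:max}, because $\Re\La'\ge1/2$. Hence $\hat f:=F/\Psi$ defines an element of $X$, with $\|f\|_X\le C\|g\|_{X_{c'}}$. If $g$ has compact support, then $\hat g$ is entire and bounded for $\Re\la\le c'$, and \eqref{eq:change} gives $\Pi g=\Phi\Psi(\partial)f$. The general case follows by continuity.
\end{Proof}

\section{Ingham type inequalities}

\subsection{Preliminary results}

The first lemma is Ingham's classical construction \cite{In}. We include it with the complex bound that we need.

\begin{lemma}\label{le:theta}
For any weight $\om$ and $\ep>0$ there is an even entire function $\theta$, with $\theta(0)=1$ and $\theta\ge0$ on $i\R$, such that
\[
|\theta(\zeta)|\le C(1+|\zeta|)^{-2}\,e^{\ep|\Re\zeta|-\om(|\zeta|)}\,.
\]
\end{lemma}
\begin{Proof}
Put $\ep_j=e\,2^{-j}$ and $n_j=j+\lceil\om(2^{j+1})\rceil$. By \eqref{eq:weight} we can choose $j_0\ge1$ with $\sum_{j\ge j_0}2n_j\ep_j\le\ep$. Let
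\[
\theta(\zeta):=\prod_{j\ge j_0}\Big(\frac{\sinh\ep_j\zeta}{\ep_j\zeta}\Big)^{2n_j}.
\]
We have $|w^{-1}\sinh w|\le e^{|\Re w|}\min(1,1/|w|)$. If $2^j\le|\zeta|<2^{j+1}$ with $j\ge j_0$, then $|\ep_j\zeta|\ge e$. Hence
$|\theta(\zeta)|e^{-\ep|\Re\zeta|}\le e^{-2n_j}\le4|\zeta|^{-2}e^{-\om(|\zeta|)}$.
\end{Proof}

To obtain the sharp exponent we need smoothing multipliers that are also bounded below.

\begin{lemma}\label{le:Psi}
For any weight $\om$, $\ep>0$ and $0<\vartheta<1$, there is an even $\Psi\in\cB_\ep$ such that
\[
|\Psi(\zeta)|\le Ce^{\ep|\Re\zeta|-\vartheta\om(\Im\zeta)}\,,\qquad
\Psi(i\xi)\ge C^{-1}e^{-\om(\xi)}\,,\qquad|\Psi(c+i\xi)|\ge C^{-1}e^{-\om(\xi)}
\]
for all complex $\zeta$ and real $\xi$.
\end{lemma}
\begin{Proof}
Define $t\in(0,1/2)$ by $(1-2t)^2=\vartheta$. Take $\theta$ from Lemma \ref{le:theta} for the weight $t^{-2}\om$, and set
\[
\theta_1(\zeta):=\int_\R\frac{\theta(\zeta-i\eta)}{\cosh(\eta/c)}\,d\eta\,,\qquad
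\Psi(\zeta):=\int_\R e^{-\om(\eta)}\theta_1(\zeta-i\eta)\,d\eta\,.
\]
These functions are even and entire, and
\[
\Psi(\sigma+i\xi)=\iint e^{-\om(\xi-\eta_1-\eta_2)}\,\frac{\theta(\sigma+i\eta_2)}{\cosh(\eta_1/c)}\,d\eta_1\,d\eta_2\,.
\]
Either $|\xi-\eta_1-\eta_2|\ge(1-2t)|\xi|$, or one of $|\eta_1|,|\eta_2|$ is at least $t|\xi|$. In both cases \eqref{eq:weight} gives
\[
\om(\xi-\eta_1-\eta_2)\ge\vartheta\om(\xi)-t^{-2}\om(\eta_1)-t^{-2}\om(\eta_2)\,.
\]
Since $e^{t^{-2}\om(\eta)}/\cosh(\eta/c)$ is integrable, the upper bound follows.

On $i\R$ both $\theta_1$ and $\Psi$ are positive. For $\xi\ge1$ we have $\Psi(i\xi)\ge e^{-\om(\xi)}\int_0^1\theta_1(i\eta)\,d\eta$. With evenness and continuity, this gives the second bound.

Finally, the identity
\[
\theta_1(\zeta)=\int_\R\frac{\theta(i\eta)}{\cosh((\eta+i\zeta)/c)}\,d\eta
\]
holds on $i\R$, and hence for $|\Re\zeta|<\pi c/2$. For real $x$,
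\[
\Re\frac1{\cosh(x+i)}=\frac{\cos1\,\cosh x}{\cosh^2x-\sin^21}\ge\frac{\cos1}{\cosh x}\,.
\]
So $\Re\theta_1(c+i\xi)\ge(\cos1)\,\theta_1(i\xi)$, and therefore $\Re\Psi(c+i\xi)\ge(\cos1)\,\Psi(i\xi)$.
\end{Proof}

Next we split $M$ into a part with short memory and a smoothing part.

\begin{lemma}\label{le:split}
For any weight $\om$ and $\ep>0$ there exist $m_1\in\cB_\ep$, an even $\Psi\in\cB_\ep$, and a bounded function $m_2$ on the line $\Re\zeta=c$, such that $m=m_1+\Psi m_2$ on this line and
\[
m_1(i\xi)\to1\,,\qquad e^{\om(\xi)}\Psi(i\xi)\to0\qquad(\xi\to\pm\infty)\,.
\]
In particular, $m_1^+(i\mu)-I$ and $m_1^-(i\mu)$ are compact on $\cH^\om$, and $\Psi(i\mu):\cH\to\cH^\om$ is compact.
\end{lemma}
\begin{Proof}
Let $\om_1(\xi)=2\om(\xi)+\log(1+\xi^2)$. Take $\Psi$ from Lemma \ref{le:Psi} for $\om_1$ and $\vartheta=1/2$. Take $\theta$ from Lemma \ref{le:theta} for $2\om_1$ and $\ep/2$, and put $\theta_0(\zeta)=e^{-\ep\zeta/2}\theta(\zeta)$. We define
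\[
m_1(\zeta):=1+\frac1{2\pi i}\int_{\Re w=\sigma}\big(m(w)-1\big)\frac{\theta_0(\zeta-w)}{w-\zeta}\,dw\,,\qquad\sigma>\max(c,\Re\zeta)\,.
\]
The integral does not depend on $\sigma$, so $m_1$ is entire. On the line of integration,
\[
|\theta_0(\zeta-w)|\le C(1+|\zeta-w|)^{-2}e^{\ep(\sigma-\Re\zeta)}\,.
\]
Choosing $\sigma=1+\max(c,\Re\zeta)$ shows that $m_1\in\cB_\ep$. Since $m\to1$ at infinity, dominated convergence gives $m_1(i\xi)\to1$.

Now let $\zeta=c+i\eta$, and move the contour to $\partial D$. This is allowed because $\theta_0(w)=O(|w|^{-2})$ in every right half-plane. The pole at $w=\zeta$ contributes $m(\zeta)-1$. For $w\in\partial D$ we have $\Re(\zeta-w)\ge1$ and $|\zeta-w|\ge|\eta|/\sqrt2$, so
\[
|\theta_0(\zeta-w)|\le C(1+|\zeta-w|)^{-2}e^{-\om_1(\eta)}\,.
\]
Thus $|m(\zeta)-m_1(\zeta)|\le Ce^{-\om_1(\eta)}\le C|\Psi(\zeta)|$, and we take $m_2=(m-m_1)/\Psi$. The compactness statements follow from $\mu_n\to\infty$.
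\end{Proof}

We say that $f\in X$ is {\it $\delta$-balanced} if
\[
f\mbox{ is odd on }(-\delta,\delta)\qquad\mbox{and}\qquad Mf\mbox{ is even on }(-\delta,\delta)\,.
\]
Let $E(S,\delta)$ be the space of $\delta$-balanced functions that vanish for $s<-S$. Suppose that $\Psi\in\cB_\ep$ is even and $\ep<\delta$. By Lemma \ref{le:comm}, $\Psi(\partial)$ maps $E(S,\delta)$ into $E(S+\ep,\delta-\ep)$, and
\begin{equation}\label{eq:key}
\Phi\Psi(\partial)f=\Psi(i\mu)\Phi f\qquad\mbox{for every $\delta$-balanced }f\,.
\end{equation}
The following lemma produces balanced functions.

\begin{lemma}\label{le:parity}
There is $\delta_0>0$ with the following property. For $0<\delta\le\delta_0$ and $h\in X$ there is an odd function $N_\delta h\in L^2(-\delta,\delta)$, linear in $h$, such that $h+MN_\delta h$ is even on $(-\delta,\delta)$ and $\|N_\delta h\|_{L^2}\le2\|h\|_{L^2(-\delta,\delta)}$. In particular, for every $f\in X$ the function
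\[
f^\delta:=\one_{s<-\delta}f+N_\delta M(\one_{s<-\delta}f)
\]
is $\delta$-balanced.
\end{lemma}
\begin{Proof}
If $f\in L^2(-\delta,\delta)$, then $\|\hat f(c+i\xi)\|^2\le2\delta\|f\|_X^2$. Splitting the Plancherel integral at $|\xi|=\delta^{-1/2}$ gives
\[
\|(M-I)f\|_X^2\le\Big(C\delta^{1/2}+\sup_{|\xi|\ge\delta^{-1/2}}|m(c+i\xi)-1|^2\Big)\|f\|_X^2\,.
\]
Let $\pi_\delta h$ be the odd part of the restriction of $h$ to $(-\delta,\delta)$. For small $\delta$, the operator $\pi_\delta(M-I)$ has norm at most $1/2$ on the odd functions of $L^2(-\delta,\delta)$. On that space the equation $\pi_\delta(h+Mf)=0$ reads $f+\pi_\delta(M-I)f=-\pi_\delta h$. A Neumann series gives its solution $f=N_\delta h$.
\end{Proof}

\subsection{Reachability up to a finite number of conditions}

We say that a subspace $V\subset\cH$ {\it almost contains} $\cH^\om$ if $(I+K)\cH^\om\subset V$ for some compact operator $K$ on $\cH^\om$. Then $V\cap\cH^\om$ is closed and has finite codimension in $\cH^\om$.

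In the next two proofs, $m_1$, $m_2$ and $\Psi$ are given by Lemma \ref{le:split}. All auxiliary functions depend linearly and continuously on the target $z\in\cH^\om$.

\begin{proposition}\label{pr:almost}
If $\cH^\om\subset\cR^0_{T_0}$ and $0<2\ep\le\delta_0$, then $\Phi E(T_0+3\ep,\ep)$ almost contains $\cH^\om$.
\end{proposition}
\begin{Proof}
Let $z=(u,v)\in\cH^\om$. By \eqref{eq:shift} and Lemma \ref{le:douglas}, we have $z=\cF f_0$ with $f_0\in L^2(-T_0-2\ep,-2\ep)$. Put
\[
h=m_2(\partial)f_0\,,\qquad f_1=N_{2\ep}h\,,\qquad f=f_0+\Psi(\partial)f_1\,.
\]
Then
\[
Mf=m_1(\partial)f_0+\Psi(\partial)(h+Mf_1)\,.
\]
The functions $f_0$ and $m_1(\partial)f_0$ vanish for $s>-\ep$. On $(-2\ep,2\ep)$ the function $f_1$ is odd and $h+Mf_1$ is even. By Lemma \ref{le:comm} and \eqref{eq:Fmult}, it follows that $f\in E(T_0+3\ep,\ep)$ and
\[
\Phi f=\big(u\,,\ m_1^+(i\mu)v+im_1^-(i\mu)u\big)+\Psi(i\mu)\big(\cS f_1\,,\ \cC(h+Mf_1)\big)\,.
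\]
By Lemma \ref{le:split}, the map $z\mapsto\Phi f-z$ is compact on $\cH^\om$.
\end{Proof}

\begin{proposition}\label{pr:almost2}
Let $0<\ep<T_0$, and assume one of the following conditions:
\begin{itemize}
\item[(a)] $\cH^\om\subset\cR_{T_0}$;
\item[(b)] $k$ is unbounded, $\om=\tau a$ with $0\le\tau<T_0$, and $\cH^\om\subset\cR_\infty$.
\end{itemize}
Then $\cF L^2(-T_0-\ep,\ep)$ almost contains $\cH^\om$.
\end{proposition}
\begin{Proof}
We first find a compact operator $K_1$ on $\cH^\om$ and functions $f\in L^2(-T_0,0)$, $r\in L^2(-\ep,0)$ such that
\begin{equation}\label{eq:first}
(u,v):=z-K_1z=\big(\cS f\,,\ \cC(Mf+r)\big)\,.
\end{equation}
In case (a) this follows from Lemma \ref{le:douglas} and Proposition \ref{pr:trans}(i), with $K_1=0$ and $r=0$.

In case (b), choose $\tau<\rho<\tau_1<T_0$. Let $\Psi_1\in\cB_\ep$ be given by Lemma \ref{le:Psi} for the weight $\tau_1a$ and $\vartheta=\rho/\tau_1$. Write $z=\Pi g$ by Lemma \ref{le:douglas}, and split $g$ at $t=-T_0$. Parts (i) and (iii) of Proposition \ref{pr:trans} and Lemma \ref{le:comm} give
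\[
z=\Phi f_1+\Phi\Psi_1(\partial)f_2=\Phi f_1+\Psi_1(i\mu)\Phi f_2+(\cS r_1,\cC r_2)\,,
\]
with $f_1\in L^2(-T_0,0)$, $f_2\in X$ and $r_1,r_2\in L^2(-\ep,0)$. Since $a\to\infty$ and $\rho>\tau$, the operator $K_1z=\Psi_1(i\mu)\Phi f_2$ is compact on $\cH^{\tau a}$. So \eqref{eq:first} holds with $f=f_1+r_1$ and $r=r_2-\one_{s<0}Mr_1$. The function $r$ has the required support because $M$ is causal.

Now put $h=m_2(\partial)f$, so that $Mf=m_1(\partial)f+\Psi(\partial)h$. By Lemma \ref{le:comm},
\[
\cC\Psi(\partial)h=\Psi(i\mu)\cC h+\cC r_3\,,\qquad r_3\in L^2(-\ep,0)\,.
\]
The function $m_1(\partial)f$ vanishes for $s>\ep$. Setting $r_4(s)=(m_1(\partial)f)(-s)$ for $-\ep<s<0$, we get from \eqref{eq:Fmult}
\[
\cC m_1(\partial)f+\cC r_4=m_1^+(i\mu)\cC f+im_1^-(i\mu)u\,.
\]
Let $\tilde r\in L^2(-\ep,\ep)$ be the even extension of $(r+r_3-r_4)/2$. Then $\cF\tilde r=(0,\cC(r+r_3-r_4))$. Combining these identities with \eqref{eq:first}, we obtain
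\[
\cF\big(m_1^+(\partial)f+\tilde r\big)=\big(m_1^+(i\mu)u\,,\ v-im_1^-(i\mu)u-\Psi(i\mu)\cC h\big)\,.
\]
The function on the left is supported in $[-T_0-\ep,\ep]$. By Lemma \ref{le:split}, the right-hand side is $z+Kz$ with $K$ compact on $\cH^\om$.
\end{Proof}

\subsection{A Haraux type argument}

We now remove the finite-dimensional defect, at the price of an arbitrarily small increase of time.

\begin{lemma}\label{le:haraux}
Let $V_t$, $0\le t<\ep$, be subspaces of $\cH$ with the following properties:
\begin{itemize}
\item[(i)] $V_0$ almost contains $\cH^\om$;
\item[(ii)] $\Psi(i\mu)V_t\subset V_{t+h}$ whenever $h>0$, $t+h<\ep$ and $\Psi\in\cB_h$ is even;
\item[(iii)] no nonzero monochromatic element is orthogonal in $\cH$ to all the $V_t$.
\end{itemize}
Then $\cH^\om\subset V_t$ for some $t<\ep$.
\end{lemma}
\begin{Proof}
Taking $\Psi=1$ shows that the spaces $V_t$ increase. The spaces $V_t\cap\cH^\om$ are closed in $\cH^\om$, with finite nonincreasing codimension. So there is $t_0<\ep$ such that they all equal one space $V$ for $t\ge t_0$. Let $N$ be the orthogonal complement of $V$ in $\cH^\om$, and suppose that $N\ne\{0\}$.

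Apply (ii) with $\Psi(\zeta)=\cosh(h\zeta)$, $0<h<\ep-t_0$. The commuting self-adjoint operators $\cos(h\mu)$ leave $V$ invariant, and hence also $N$. Since $N$ has finite dimension, it contains a common eigenvector $z\ne0$. If the indices $n$ and $n'$ are both in the support of $z$, then $\cos h\mu_n=\cos h\mu_{n'}$ for all small $h$, and so $\mu_n=\mu_{n'}$. Thus $z$ is monochromatic, with some frequency $\mu_*$. In particular, it is orthogonal to $V$ also in $\cH$.

Let $t<\ep$ and $x\in V_t$. Fix $0<h<\ep-t$. Lemma \ref{le:Psi}, for the weight $2\om$ and $\vartheta=1/2$, gives an even $\Psi\in\cB_h$ with $0<\Psi(i\xi)\le Ce^{-\om(\xi)}$. Then $\Psi(i\mu)x\in V_{t+h}\cap\cH^\om\subset V$. Hence
\[
0=\langle\Psi(i\mu)x,z\rangle=\Psi(i\mu_*)\langle x,z\rangle\,.
\]
So $z$ is orthogonal to every $V_t$, contrary to (iii).
\end{Proof}

\begin{proposition}\label{pr:balanced}
If $\cH^\om\subset\cR^0_{T_0}$ and $S>T_0$, then $\cH^\om\subset\Phi E(S,\delta)$ for all sufficiently small $\delta>0$.
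\end{proposition}
\begin{Proof}
Fix $\ep>0$ with $2\ep\le\delta_0$ and $T_0+4\ep\le S$. We apply Lemma \ref{le:haraux} to
\[
V_t=\Phi E(T_0+3\ep+t,\,\ep-t)\,.
\]
Property (i) is Proposition \ref{pr:almost}, and (ii) follows from \eqref{eq:key}.

To check (iii), let $z$ be monochromatic and orthogonal to all the $V_t$. Let $f\in L^2(-T_0,0)$. For small $\delta$, the function $f^\delta$ of Lemma \ref{le:parity} belongs to $E(T_0,\delta)$, so $\Phi f^\delta\in V_{\ep-\delta}$. Moreover,
\[
\|f^\delta-f\|_X\le C\|f\|_{L^2(-\delta,0)}+C\|Mf\|_{L^2(-\delta,\delta)}\to0\qquad(\delta\to0)\,.
\]
Hence $\langle\Phi f,z\rangle=0$. By \eqref{eq:Z}, $Z_z$ vanishes on $(0,T_0)$. Therefore
\[
\hat Z_z(\zeta)=\frac{\mu_*P+\La(\zeta)Q}{\zeta^2+\mu_*^2}
\]
decays exponentially as $\zeta\to+\infty$. Since $\La(\zeta)\sim\zeta$, this forces $Q=0$ and then $P=0$. By \eqref{eq:indep}, $z=0$.

Thus $\cH^\om\subset V_t$ for some $t<\ep$, and $V_t\subset\Phi E(S,\delta)$ for all $\delta\le\ep-t$.
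\end{Proof}

\subsection{Inverse and direct inequalities}

We can now prove the two abstract theorems. Besides the stated hypotheses, they use only \eqref{eq:k} and \eqref{eq:adm}.

\begin{theorem}\label{th:main}
Let $\om$ be a weight with $\cH^\om\subset\cR^0_{T_0}$, and let $T>T_0$.
\begin{itemize}
\item[(i)] For every $\tau>T_0$ we have $\cH^{\om+\tau a}\subset\cR_T$. Moreover, for finitely supported $z=(p,q)$,
\[
C^{-1}\sum_ne^{-2\om(\mu_n)-2\tau a(\mu_n)}\big(|p_n|^2+|q_n|^2\big)\le\int_0^T\|y_z\|^2\,dt\le C\sum_n\big(|p_n|^2+|q_n|^2\big)\,.
\]
\item[(ii)] If $\om=0$, then $\cR_T=\cR_\infty$. Moreover, with $\hat y_z$ given by \eqref{eq:yhat},
\[
\int_0^T\|y_z(t)\|^2\,dt\asymp\int_\R\|\hat y_z(c'+i\xi)\|^2\,d\xi\,.
\]
\end{itemize}
\end{theorem}
\begin{Proof}
Decreasing $\tau$ only strengthens (i). So in both parts we may fix numbers
\[
T_0<S<\rho<\tau<T\,.
\]
By Proposition \ref{pr:balanced}, there is $\delta<\min(\delta_0,S)$ with $\cH^\om\subset\Phi E(S,\delta)$. Let $0<\ep<\min(\delta,\rho-S)$. Take $\Psi\in\cB_\ep$ from Lemma \ref{le:Psi} for the weight $\tau a$ and $\vartheta=\rho/\tau$. It satisfies the hypotheses of parts (ii) and (iii) of Proposition \ref{pr:trans}.

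(i) Let $z\in\cH^{\om+\tau a}$. The lower bound for $\Psi(i\xi)$ gives $\Psi(i\mu)^{-1}z\in\cH^\om$. So $\Psi(i\mu)^{-1}z=\Phi f$ for some $f\in E(S,\delta)$. By \eqref{eq:key} and Proposition \ref{pr:trans}(ii),
\[
z=\Psi(i\mu)\Phi f=\Phi\Psi(\partial)f\in\cR_T\,.
\]
The inverse inequality is now \eqref{eq:inverse}. The direct one follows from \eqref{eq:dual} and the boundedness of $\Pi$.

(ii) It suffices to prove that $\Pi g\in\cR_T$ when $g\in X_{c'}$ vanishes for $t>-T$. By Proposition \ref{pr:trans}(iii), $\Pi g=\Phi\Psi(\partial)f$ with $f\in X$. Let $f^\delta$ be as in Lemma \ref{le:parity}. Since $\Phi E(S,\delta)=\cH$, there is $f_1\in E(S,\delta)$ with $\Phi f_1=\Phi f^\delta$. Both functions are $\delta$-balanced, so \eqref{eq:key} gives $\Phi\Psi(\partial)f_1=\Phi\Psi(\partial)f^\delta$. Hence
\[
\Pi g=\Phi\Psi(\partial)\big(f-f^\delta+f_1\big)\,.
\]
The function in brackets vanishes for $s<-S$, so $\Pi g\in\cR_T$ by Proposition \ref{pr:trans}(ii). Finally, Lemma \ref{le:douglas} and \eqref{eq:dual} give $\int_0^T\|y_z\|^2dt\asymp\int_0^\infty e^{-2c't}\|y_z\|^2dt$, and we conclude by Plancherel's theorem.
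\end{Proof}

\begin{theorem}\label{th:converse}
\begin{itemize}
\item[(i)] If $\om$ is a weight and $\cH^\om\subset\cR_T$, then $\cH^\om\subset\cR^0_{T'}$ for every $T'>T$.
\item[(ii)] If $k$ is unbounded, $\tau\ge0$ and $\cH^{\tau a}\subset\cR_\infty$, then $\cH^{\tau a}\subset\cR^0_{T'}$ for every $T'>\tau$.
\end{itemize}
\end{theorem}
\begin{Proof}
In (i) take $T_0=T$. In (ii) take $\om=\tau a$ and $\tau<T_0<T'$. Choose $0<\ep<T_0$ with $T_0+4\ep\le T'$, and put
\[
V_t=\cF L^2(-T_0-\ep-t,\,\ep+t)\,,\qquad0\le t<\ep\,.
\]
Properties (i) and (ii) of Lemma \ref{le:haraux} follow from Proposition \ref{pr:almost2} and \eqref{eq:Fmult}. If a monochromatic $z$ is orthogonal to $V_0$, then $Q\cos\mu_*s-P\sin\mu_*s$ vanishes on an interval. So $P=Q=0$, and $z=0$ by \eqref{eq:indep}. The claim follows from Lemma \ref{le:haraux} and \eqref{eq:shift}.
\end{Proof}

Theorems \ref{th:main}(i) and \ref{th:converse}(i) have the following consequence.

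\begin{corollary}
The infimum of the times $T$ for which $\cR_T$ contains $\cH^\om$ for some weight $\om$ is the same for all kernels \eqref{eq:k}, including $k=0$.
\end{corollary}

\section{Reachability results}

We return to the time interval $(0,T)$. The equations have real coefficients, so real targets are reached by the real parts of the controls.

Recall that the wave equation is exactly controllable in $L^2(\Omega)\times H^{-1}(\Omega)$ in every time larger than $T_0$ under the geometric control condition \cite{BLR}. This condition asks that every generalized ray of length $T_0$ meet $\Gamma$ at a nondiffractive point, the boundary having no contact of infinite order with its tangents. One can take $T_0=2\pi$ for the string $\Omega=(0,\pi)$ with $\Gamma=\{\pi\}$, and $T_0=2R$ for a ball of radius $R$ with $\Gamma=\partial\Omega$; see \cite{Lio}.

\begin{theorem}\label{th:reach}
Let $k$ be any locally integrable completely monotone kernel. Assume that \eqref{eq:wave}--\eqref{eq:data} with $k=0$ is exactly controllable in $L^2(\Omega)\times H^{-1}(\Omega)$ in every time larger than $T_0$.
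\begin{itemize}
\item[(i)] If $T>T_0$ and $\tau>T_0$, every target satisfying \eqref{eq:target} is reachable in time $T$. The control can be chosen with $\|g\|^2_{L^2}$ at most a constant times the sum in \eqref{eq:target}.
\item[(ii)] For every $T>T_0$, the reachable targets are exactly the pairs
\[
(u^0,u^1)=\int_{\Re\la=c'}(w_\la,\,\la w_\la)\,d\la\,,\qquad
\Delta w_\la=\kappa(\la)^2w_\la\ \mbox{ in }\Omega\,,\quad w_\la|_{\partial\Omega}=\one_\Gamma\,h(\la)\,,
\]
with $h\in L^2(c'+i\R;L^2(\Gamma))$. The integral is taken coefficient by coefficient.
\item[(iii)] Let $k$ be unbounded and $\tau\ge0$. If all targets satisfying \eqref{eq:target} are reachable in time $T$, then the elastic equation reaches them in every time larger than $\min(T,\tau)$. For the string and the ball described above, this forces $T\ge T_0$ and $\tau\ge T_0$, with $T_0=2\pi$ and $T_0=2R$ respectively.
\end{itemize}
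\end{theorem}
\begin{Proof}
Let $w_n$ be real orthonormal Dirichlet eigenfunctions. By Green's formula, the coefficients of $u=\sum u_nw_n$ solve \eqref{eq:modes}, up to a shift of time, with
\[
U=L^2(\Gamma)\,,\qquad b_n=-\mu_n^{-1}\partial_\nu w_n\,.
\]
The space $\cH$ is then $L^2(\Omega)\times H^{-1}(\Omega)$, and \eqref{eq:adm} is the classical trace estimate for the wave equation \cite{Lio}. Since $\Pi$ is bounded and translations are continuous in $L^2$, the weak solution satisfies $(u,u_t)\in C([0,T];L^2\times H^{-1})$.

Statements (i) and (ii) follow from Theorem \ref{th:main} with $\om=0$, applied with a number slightly larger than $T_0$. The bound on $g$ comes from Lemma \ref{le:douglas}. The formula in (ii) is \eqref{eq:Pi}, because the $n$-th coefficient of $w_\la$ is $\mu_n\langle h(\la),b_n\rangle/(\kappa(\la)^2+\mu_n^2)$.

The first claim in (iii) is Theorem \ref{th:converse}. Consider the string, or the ball centred at $0$, and let $T'<T_0$. Take a nonzero free elastic wave whose data at time $T'/2$ are supported close enough to $x=0$. By finite speed of propagation, its normal derivative vanishes on $(0,T')\times\Gamma$. So $\cR^0_{T'}$ is not dense, and cannot contain $\cH^{\tau a}$.
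\end{Proof}

\begin{corollary}
Under the assumptions of Theorem {\rm\ref{th:reach}}, the following statements hold.
\begin{itemize}
\item[(i)] Let $k(t)=O(t^{-\alpha})$ as $t\to0$, with $0<\alpha<1$. Then every pair of functions in $C_c^\infty(\Omega)$ of Gevrey order $\sigma<1/\alpha$ is reachable in any time $T>T_0$.
\item[(ii)] Let $k(t)=\beta_0\int_1^\infty e^{-rt}r^{-1}dr$ with $\beta_0>0$, so that $k(t)\sim\beta_0\log(1/t)$. For the string and $T>2\pi$, the Sobolev class
\[
\sum_nn^{2\sigma}\big(|u^0_n|^2+n^{-2}|u^1_n|^2\big)<\infty
\]
is contained in the reachable space if $\sigma>\pi\beta_0$, and is not if $0\le\sigma<\pi\beta_0$.
\end{itemize}
\end{corollary}
\begin{Proof}
In (i), Lemma \ref{le:a} gives $a(\xi)=O(\xi^\alpha)$. The bounds $\|\Delta^ju^i\|_{L^2}\le C^{j+1}((2j)!)^\sigma$ give $|u^i_n|\le C\exp(-\mu_n^{1/\sigma}/C)$. By Weyl's law, \eqref{eq:target} holds for every $\tau$. In (ii) we have $a(\xi)=\frac{\beta_0}4\log(1+\xi^2)$, so the class is \eqref{eq:target} with $\tau=2\sigma/\beta_0$.
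\end{Proof}

For the Petrovsky equation both thresholds are zero.

\begin{theorem}
Under the assumptions of Theorem {\rm\ref{th:reach}}, consider
\[
u_{tt}+\Delta^2u-k*\Delta^2u=0\ \mbox{ in }\Omega\,,\qquad u=0\,,\quad\Delta u=\one_\Gamma\,g\ \mbox{ on }\partial\Omega\,,
\]
with null initial data. Let $\la_n$ be the Dirichlet eigenvalues of $-\Delta$. The reachable space does not depend on $T>0$. It contains every target such that, for some $\tau>0$,
\[
\sum_ne^{2\tau a(\la_n)}\big(\la_n|u^0_n|^2+\la_n^{-1}|u^1_n|^2\big)<\infty\,.
\]
\end{theorem}
\begin{Proof}
The functions $u_n=\la_n^{1/2}\int_\Omega uw_n\,dx$ solve \eqref{eq:modes} with $\mu_n=\la_n$ and $b_n=\la_n^{-1/2}\partial_\nu w_n$. Here $\cH=H^1_0\times H^{-1}$. Exact controllability of the wave equation implies that the elastic plate satisfies \eqref{eq:adm} and is exactly controllable in this space in every positive time; see \cite{Le} and \cite[Sections 6.8 and 7.5]{TW}. We apply Theorem \ref{th:main} with $\om=0$ and $T_0$ arbitrarily small.
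\end{Proof}

The last application needs a nonzero weight. It concerns a string and a beam coupled along their length, with the same material law for the whole structure.

\begin{theorem}\label{th:coupled}
Let $k$ satisfy \eqref{eq:k}, and let $A$ be real with $0<|A|<1$. Consider on $(0,\pi)$ the system
\[
\begin{cases}
u_{1tt}+(I-k*)(-u_{1xx}+Au_2)=0\,,\\
u_{2tt}+(I-k*)(u_{2xxxx}+Au_1)=0\,,
\end{cases}
\]
with null initial data, $u_1(t,0)=0$, $u_2=u_{2xx}=0$ at both ends, and the single control $u_1(t,\pi)=g(t)$. Let $T,\tau>2\pi$. Then $(u_1,u_{1t},u_2,u_{2t})$ can be steered in time $T$ to any four functions whose sine coefficients $\alpha_n$ each satisfy
\[
\sum_nn^{24}e^{2\tau a(n^2)}|\alpha_n|^2<\infty\,.
\]
\end{theorem}
\begin{Proof}
On the $n$-th sine mode the elastic operator is the matrix $\left(\begin{smallmatrix}n^2&A\\A&n^4\end{smallmatrix}\right)$. Define $d_n>0$ by $d_n(n^4-n^2+d_n)=A^2$, so that $d_n<1$ and $d_n\asymp n^{-4}$. The eigenvalues are $n^2-d_n$ and $n^4+d_n$, with eigenvectors $(A,-d_n)$ and $(d_n,A)$. In an orthonormal eigenbasis the system takes the form \eqref{eq:modes} with scalar $b$. We have $|b|\asymp1$ on the first branch and $|b|\asymp n^{-5}$ on the second.

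The frequencies are distinct, because $n^4+1$ is never a square. Their mutual distances are bounded below, except for the pairs $\sqrt{n^4-d_{n^2}}$, $\sqrt{n^4+d_n}$, whose distance is comparable to $n^{-6}$. So the numbers $\pm\mu_j$ form a union of two separated sequences, with upper density $1$.

We use the following consequence of the theorem of Baiocchi, Komornik and Loreti \cite{BKL}. Let $\{\nu_j\}$ be any such union of distinct real numbers, let $\delta_j=\min(1,\inf_{l\ne j}|\nu_l-\nu_j|)$, and let $T_0>2\pi$. Then
\[
C^{-1}\sum_j\delta_j^2|c_j|^2\le\int_0^{T_0}\Big|\sum_jc_je^{i\nu_jt}\Big|^2dt\le C\sum_j|c_j|^2\,.
\]
In our case $|b_j|\le C$ and $\delta_j|b_j|\ge C^{-1}\mu_j^{-6}$. This gives \eqref{eq:adm}. By \eqref{eq:inverse} it also gives $\cH^\om\subset\cR^0_{T_0}$ for $\om(\xi)=3\log(1+\xi^2)$. On the $n$-th sine mode we have $e^{2\om(\mu)}\le Cn^{24}$ and $a(\mu)\le(1+n^{-4})a(n^2)\le a(n^2)+C$. So the targets belong to $\cH^{\om+\tau a}$, and Theorem \ref{th:main}(i) applies.
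\end{Proof}

\begin{remark}
{\rm Our method needs one kernel acting on the whole elastic operator. In the system of \cite{LS2} the memory acts on the string only, so it differs from that of Theorem \ref{th:coupled}. We do not treat it for unbounded kernels. We also leave aside the limit cases $T=T_0$ and $\tau=T_0$.}
\end{remark}

\end{document}
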